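\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{thmA}{Theorem 1-A}
\newtheorem*{thmB}{Theorem 1-B}
\newtheorem*{thmC}{Theorem 2}
\newtheorem*{corA}{Corollary 2.1}
\newtheorem*{corB}{Corollary 2.2}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\set}[1]{\mathscr{#1}}
\newcommand{\SF}[1]{\mathscr{F}(\mathscr{#1})}
\newcommand{\TX}{T_{\mathscr{X}}}
\newcommand{\TY}{T_{\mathscr{Y}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LIM}{\operatorname{LIM}}

\begin{document}

\title{Word-Valued Sources: the Ergodic Theorem and the AEP from Two Counting Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
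Replacing each symbol of a random process $\mathbf{X}$ by a codeword produces a word-valued source $\mathbf{Y}$. Timo, Blackmore and Hanlen showed that: (1) if $\mathbf{X}$ is asymptotically mean stationary (AMS), then so is $\mathbf{Y}$, which therefore obeys a pointwise ergodic theorem and has an Asymptotic Equipartition Property (AEP); and (2) for a prefix-free code, $\mathbf{X}$ is AMS whenever $\mathbf{Y}$ is, and entropy is conserved. We give a short proof of these results in full. A process is AMS as soon as its time-averaged probabilities are asymptotically bounded by some finite measure, and in each direction one counting inequality supplies such a bound. No auxiliary processes, finite-state coders or Markov channels are needed.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\mathbf{X}=X_1,X_2,\ldots$ be a random process on a finite alphabet $\set{A}$, and let $f$ assign to each letter of $\set{A}$ a non-empty word over a finite alphabet $\set{B}$. Writing the words $f(X_1),f(X_2),\ldots$ one after another, with nothing to mark their boundaries, gives a $\set{B}$-valued process $\mathbf{Y}$ called a word-valued source. The output of a variable-length source code is the standard example. One would like $\mathbf{Y}$ to inherit an ergodic theorem and an Asymptotic Equipartition Property (AEP) from $\mathbf{X}$. The obstacle is that encoding usually destroys stationarity.

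For prefix-free codes, Nishiara and Morita~\cite{NM} obtained an AEP when $\mathbf{X}$ is independent and identically distributed, and Goto \emph{et al.}~\cite{Goto} did so when $\mathbf{X}$ is stationary and ergodic. Gray and Kieffer~\cite[Ex.~6]{GK} had earlier treated the variable-length coding of stationary sources within their theory of Asymptotically Mean Stationary (AMS) measures. The general result is due to Timo, Blackmore and Hanlen~\cite[Thms.~1 \& 2]{TBH}. Its \emph{forward claim} is that $\mathbf{Y}$ is AMS whenever $\mathbf{X}$ is, for any $f$; the AEP follows from this. Its \emph{reverse claim} is that the converse holds for prefix-free $f$. Their proof goes through a lemma on variable-length shifts~\cite[Lem.~8]{TBH}. That lemma is proved by adjoining auxiliary processes that record the block boundaries, and it depends on Kieffer and Rahe's theorem that Markov channels are AMS~\cite{KR}.

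D\k{e}bowski~\cite{D10} gave a direct proof of the forward claim for two-sided sequences, by summing a test function along each codeword and dividing by the mean codeword length. His method allows countable alphabets and yields a formula for the stationary mean. He also proved two-sided reverse claims for complete fix-free codes~\cite{D10} and for self-avoiding codes~\cite{D24}. Neither class contains, for instance, the prefix-free code $\{0,10,11\}$. The only proof that we know of the reverse claim for all prefix-free codes is the one in~\cite{TBH}.

These arguments all evaluate time averages exactly, and so they must keep track of the codeword boundaries. Our observation is that an upper bound is enough, even one that is too large by a constant factor. We may therefore count every position that \emph{might} be a boundary. Each claim then reduces to a single inequality, \eqref{eq:forward} or~\eqref{eq:reverse} below.

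The tool that turns an upper bound into convergence, Lemma~\ref{lem:dom}, is classical in substance, and we prove it in full. The Banach-limit argument is that of Ryll-Nardzewski~\cite{RN}; see also Cerreia-Vioglio \emph{et al.}~\cite{CMM}. The equivalence of the AMS property with the ergodic theorem is due to Gray and Kieffer~\cite[Thm.~1]{GK}. What we contribute is the use of this tool with the two counting inequalities. The remaining steps, namely the transfer of ergodicity and the passage from the AMS property to the AEP, were already short in~\cite{TBH}, and we follow the arguments given there.

Section~\ref{sec:2} fixes the notation. Sections~\ref{sec:3} and~\ref{sec:4} state the two forms of the ergodic theorem (Theorems~1-A and~1-B), and Section~\ref{sec:5} states the AEP (Theorem~2). The proofs occupy Sections~\ref{sec:6} and~\ref{sec:7}.

\section{Sequence Spaces \& Word-Valued Sources}\label{sec:2}

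\subsection{The Input Process $\mathbf{X}$}

Let $\set{X}$ be the compact space of sequences $\bx=x_1,x_2,\ldots$ over $\set{A}$. Write $x^n=x_1,\ldots,x_n$, and let $[x^n]$ be the cylinder of all sequences that begin with $x^n$. The cylinders generate the Borel $\sigma$-field $\SF{X}$. We identify $\mathbf{X}$ with its distribution $\mu$ on $\SF{X}$, and we write $\TX(\bx)=x_2,x_3,\ldots$ for the left shift. The symbols $\set{Y}$, $\SF{Y}$ and $\TY$ have the same meaning for the alphabet $\set{B}$.

\subsection{The Encoded Process $\mathbf{Y}$}

A \emph{word function} $f$ maps each $a\in\set{A}$ to a word $f(a)$ over $\set{B}$ of length $1\le|f(a)|\le N$. It need not be injective. Let $F:\set{X}\to\set{Y}$ be the concatenation $F(\bx)=f(x_1)f(x_2)\cdots$. This map is continuous, since $x^n$ determines the first $n$ symbols of $F(\bx)$.

\begin{definition}
The \emph{word-valued source} $\mathbf{Y}$ is the process with distribution $\eta(B)=\mu(F^{-1}B)$, $B\in\SF{Y}$.
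\end{definition}

Put $l(\bx)=|f(x_1)|$, and let $\zeta_i=\zeta_i(\bx)=|f(x_1)|+\cdots+|f(x_i)|$ be the $i$th codeword boundary, with $\zeta_0=0$. Deleting $i$ input symbols deletes $\zeta_i$ output symbols, so for all $i\ge0$,
\begin{equation}\label{eq:clock}
\TY^{\zeta_i}F(\bx)=F(\TX^{i}\bx)\qquad\text{and}\qquad 1\le\zeta_{i+1}-\zeta_i\le N .
\end{equation}

\begin{definition}
The word function $f$ is \emph{prefix-free} if $f(a)$ is not a prefix of $f(a')$, nor equal to it, whenever $a\ne a'$.
\end{definition}

If $f$ is prefix-free, then at most one letter $a$ has $f(a)$ as a prefix of a given sequence. By induction on $n$,
\begin{equation}\label{eq:prefix}
F^{-1}\big[f(x_1)\cdots f(x_n)\big]=[x^n] .
\end{equation}
In particular, $F$ is then injective.

\section{The Ergodic Theorem}\label{sec:3}

\begin{thmA}[\cite{TBH}]
Consider the time averages
\begin{equation}\label{eq:avg}
\frac1n\sum_{i=0}^{n-1}g(\TX^i\bx)\qquad\text{and}\qquad\frac1n\sum_{j=0}^{n-1}\tilde g(\TY^j\by)
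\end{equation}
of bounded measurable functions $g:\set{X}\to\mathbb{R}$ and $\tilde g:\set{Y}\to\mathbb{R}$.
\begin{enumerate}
\item[(i)] If the first converges almost surely (a.s.) $[\mu]$ for every $g$, then the second converges a.s.\ $[\eta]$ for every $\tilde g$. For prefix-free $f$, the two statements are equivalent.
\item[(ii)] If the first converges to a constant a.s.\ $[\mu]$ for every $g$, then the second converges to a constant a.s.\ $[\eta]$ for every $\tilde g$.
\end{enumerate}
\end{thmA}

\section{Asymptotic Mean Stationarity}\label{sec:4}

Let $(\set{W},\SF{W},\rho)$ be a probability space and $T:\set{W}\to\set{W}$ a measurable map. For $A\in\SF{W}$, define
\begin{equation*}
\rho_n(A)=\frac1n\sum_{i=0}^{n-1}\rho(T^{-i}A)=\int\frac1n\sum_{i=0}^{n-1}\ind_A(T^i\bw)\,d\rho(\bw),
\end{equation*}
where $\ind_A$ is the indicator function of $A$. The averages $\mu_n$ and $\eta_n$ are formed with $\TX$ and $\TY$ respectively.

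A set $A$ is \emph{invariant} if $T^{-1}A=A$. The measure $\rho$ is \emph{$T$-stationary} if $\rho(T^{-1}A)=\rho(A)$ for all $A$, and \emph{$T$-ergodic} if every invariant set has measure $0$ or $1$. It is \emph{$T$-AMS} if $\overline\rho(A)=\lim_n\rho_n(A)$ exists for all $A\in\SF{W}$. The limit $\overline\rho$ is called the \emph{stationary mean}.

\begin{thmB}[\cite{TBH}]
For every distribution $\mu$ and every word function $f$, the following hold.
\begin{enumerate}
\item[(i)] The measure $\eta$ is $\TY$-AMS whenever $\mu$ is $\TX$-AMS.
\item[(ii)] For prefix-free $f$, the converse of (i) is also true.
\item[(iii)] The measure $\eta$ is $\TY$-ergodic whenever $\mu$ is $\TX$-ergodic.
\end{enumerate}
\end{thmB}

\section{The Asymptotic Equipartition Property}\label{sec:5}

\subsection{Ergodic Components \& the AEP for AMS Processes}

Now let $\set{W}$ be the sequence space of a finite alphabet and $T$ its left shift. Call $\bw$ an \emph{ergodic sequence} if there is a stationary ergodic probability measure $\overline\rho_{\bw}$ such that
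\begin{equation*}
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\ind_A(T^i\bw)=\overline\rho_{\bw}(A)\quad\text{for every cylinder }A .
\end{equation*}
For all other $\bw$, let $\overline\rho_{\bw}$ be one fixed stationary ergodic measure. The family $\{\overline\rho_{\bw}\}$ is the \emph{ergodic decomposition}. We write $\mathbb{E}[\rho,g]=\int g\,d\rho$. The \emph{sample-entropy rate} and the \emph{entropy rate} are, when the limits exist,
\begin{equation*}
h(\rho,\bw)=\lim_{n\to\infty}\frac1n\log\frac1{\rho([w^n])},\qquad
\overline H(\rho)=\lim_{n\to\infty}\frac1n\sum_{w^n}\rho([w^n])\log\frac1{\rho([w^n])} .
\end{equation*}

The following standard result combines the ergodic decomposition theorem with the Shannon--McMillan--Breiman theorem for AMS processes. It is used for Theorem~2 and its corollaries, as it is in~\cite{TBH}, and it plays no part in Theorem~1.

\begin{proposition}[{\cite[Cor.~4]{GK}, \cite[Ch.~7]{G87}, \cite[Ch.~3]{G90}}]\label{prop:smb}
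Let $\rho$ be AMS for the left shift on a finite alphabet. Then $\rho$-almost every $\bw$ is an ergodic sequence and satisfies $h(\rho,\bw)=\overline H(\overline\rho_{\bw})$. Moreover, $\overline H(\rho)$ exists and equals $\int h(\rho,\bw)\,d\rho(\bw)$.
\end{proposition}

\subsection{The AEP for Word-Valued Sources}

Let $\{\overline\mu_{\bx}\}$ be the ergodic decomposition on $\set{X}$.

\begin{thmC}[\cite{TBH}]
Let $\mu$ be $\TX$-AMS. Then $\eta$ is $\TY$-AMS, and for $\mu$-almost every $\bx$ the limit $h(\eta,F(\bx))$ exists and satisfies
\begin{equation}\label{eq:aep}
h\big(\eta,F(\bx)\big)\le\frac{\overline H(\overline\mu_{\bx})}{\mathbb{E}[\overline\mu_{\bx},l]},
\end{equation}
with equality when $f$ is prefix-free.
\end{thmC}

\begin{corA}
Let $\mu$ be $\TX$-AMS. Then $\overline H(\eta)$ exists and
\begin{equation*}
\overline H(\eta)\le\int\frac{\overline H(\overline\mu_{\bx})}{\mathbb{E}[\overline\mu_{\bx},l]}\,d\mu(\bx),
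\end{equation*}
with equality when $f$ is prefix-free.
\end{corA}

\begin{corB}
Let $\mu$ be $\TX$-stationary and $\TX$-ergodic. Then $\eta$ is $\TY$-ergodic and $h(\eta,\by)\le\overline H(\mu)/\mathbb{E}[\mu,l]$ a.s.\ $[\eta]$, with equality when $f$ is prefix-free.
\end{corB}

\section{Proof of Theorem 1}\label{sec:6}

We use three textbook facts.
\begin{itemize}
\item \emph{Birkhoff's theorem.} Under a stationary probability measure, the time averages of a bounded measurable function converge almost surely.
\item \emph{The Vitali--Hahn--Saks theorem.} If a sequence of probability measures converges on every measurable set, then its limit is a probability measure. In particular, a stationary mean is a probability measure.
\item \emph{Banach limits.} There is a linear functional $\LIM$ on bounded real sequences with $\liminf r_n\le\LIM r_n\le\limsup r_n$.
\end{itemize}

\subsection{Domination \& Asymptotic Mean Stationarity}

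\begin{lemma}\label{lem:dom}
For any probability space $(\set{W},\SF{W},\rho)$ and measurable $T:\set{W}\to\set{W}$, the following are equivalent.
\begin{enumerate}
\item[(a)] The measure $\rho$ is $T$-AMS.
\item[(b)] Some finite measure $\nu$, not necessarily stationary, satisfies $\limsup_n\rho_n(A)\le\nu(A)$ for all $A\in\SF{W}$.
\item[(c)] For every bounded measurable $g$, the averages $\frac1n\sum_{i=0}^{n-1}g(T^i\bw)$ converge a.s.\ $[\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)$\Rightarrow$(b), take $\nu=\overline\rho$. For (c)$\Rightarrow$(a), take $g=\ind_A$ and use bounded convergence.

Assume (b), and put $m(A)=\LIM\rho_n(A)$. Then $m$ is a finitely additive probability with $m\le\nu$. Hence $m(A_k)\to0$ whenever $A_k\downarrow\emptyset$, so $m$ is countably additive. It is stationary, because $|\rho_n(T^{-1}A)-\rho_n(A)|\le1/n$. Let $D$ be the set on which the averages of $g$ fail to converge. This set is invariant, so $\rho_n(D)=\rho(D)$ for every $n$. Therefore $\rho(D)=m(D)$, and $m(D)=0$ by Birkhoff's theorem.
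\end{proof}

\subsection{Proof of Theorem 1-B (Forward Claim)}

Let $\mu$ be $\TX$-AMS, and fix $B\in\SF{Y}$. Every output time $0\le j<n$ lies in some interval $\zeta_i\le j<\zeta_{i+1}$. By~\eqref{eq:clock}, we then have $j=\zeta_i+r$ with $0\le i<n$ and $0\le r<N$, and $\TY^jF(\bx)=\TY^rF(\TX^i\bx)$. Distinct times $j$ give distinct pairs $(i,r)$, so
\begin{equation}\label{eq:forward}
\sum_{j=0}^{n-1}\ind_B\big(\TY^jF(\bx)\big)\ \le\ \sum_{r=0}^{N-1}\sum_{i=0}^{n-1}\ind_B\big(\TY^rF(\TX^i\bx)\big).
\end{equation}
Integrate with respect to $\mu$ and divide by $n$. This gives $\eta_n(B)\le\sum_{r=0}^{N-1}\mu_n(F^{-1}\TY^{-r}B)$, and hence
\begin{equation*}
\limsup_{n\to\infty}\eta_n(B)\le\sum_{r=0}^{N-1}\overline\mu\big(F^{-1}\TY^{-r}B\big).
\end{equation*}
The right side is a finite measure in $B$, so $\eta$ is $\TY$-AMS by Lemma~\ref{lem:dom}. This proves (i).

For (iii), let $B$ be $\TY$-invariant. By~\eqref{eq:clock} with $i=1$, we have $F(\TX\bx)\in B$ exactly when $F(\bx)\in B$. Thus $F^{-1}B$ is $\TX$-invariant, and $\eta(B)=\mu(F^{-1}B)$ is $0$ or $1$ if $\mu$ is $\TX$-ergodic. \hfill$\square$

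\subsection{Proof of Theorem 1-B (Reverse Claim)}

Let $f$ be prefix-free and $\eta$ be $\TY$-AMS. As a continuous injection of a compact space, $F$ is a homeomorphism onto a closed subset of $\set{Y}$. It therefore sends each $A\in\SF{X}$ to a set $FA\in\SF{Y}$, and it sends disjoint sets to disjoint sets.

If $\TX^i\bx\in A$, then $\TY^{\zeta_i}F(\bx)\in FA$ by~\eqref{eq:clock}. The times $\zeta_0,\ldots,\zeta_{n-1}$ are distinct and smaller than $Nn$, so
\begin{equation}\label{eq:reverse}
\sum_{i=0}^{n-1}\ind_A\big(\TX^i\bx\big)\ \le\ \sum_{j=0}^{Nn-1}\ind_{FA}\big(\TY^jF(\bx)\big).
\end{equation}
Integrate with respect to $\mu$ and divide by $n$. This gives $\mu_n(A)\le N\eta_{Nn}(FA)$, and hence
\begin{equation*}
\limsup_{n\to\infty}\mu_n(A)\le N\,\overline\eta(FA).
\end{equation*}
The right side is a finite measure in $A$, so $\mu$ is $\TX$-AMS by Lemma~\ref{lem:dom}. This proves (ii). \hfill$\square$

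\subsection{Proof of Theorem 1-A}

By Lemma~\ref{lem:dom}, part (i) is equivalent to parts (i) and (ii) of Theorem~1-B. Under the hypothesis of part (ii), $\mu$ is AMS. It is also ergodic, as one sees by taking $g$ to be the indicator of an invariant set. Hence $\eta$ is AMS and ergodic, and the second average in~\eqref{eq:avg} converges a.s.\ $[\eta]$. Its limit superior is a $\TY$-invariant function, so it is constant a.s.\ $[\eta]$. \hfill$\square$

\begin{remark}
The variable-length shift lemma~\cite[Lem.~8]{TBH}, which we have not used, follows from the same two inequalities. Let $\gamma:\set{W}\to\{1,\ldots,N\}$ be any measurable function, and put $\tau(\bw)=T^{\gamma(\bw)}\bw$. Then~\eqref{eq:clock} holds with $F$ the identity map, with $\tau$ and $T$ in place of $\TX$ and $\TY$, and with $\zeta_i=\sum_{k<i}\gamma(\tau^k\bw)$. So~\eqref{eq:forward} and~\eqref{eq:reverse} show that $\rho$ is $\tau$-AMS if and only if it is $T$-AMS.
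\end{remark}

\section{Proof of Theorem 2 \& Corollaries}\label{sec:7}

\subsection{Proof of Theorem 2}

By Theorem~1-B, $\eta$ is AMS, so Proposition~\ref{prop:smb} applies to both $\mu$ and $\eta$. Write $\by=F(\bx)$. Since $\eta=\mu F^{-1}$, the following hold for $\mu$-almost every $\bx$: the limit $h(\eta,\by)$ exists, $h(\mu,\bx)=\overline H(\overline\mu_{\bx})$, and $\bx$ is an ergodic sequence. The last of these gives $\zeta_n/n\to\mathbb{E}[\overline\mu_{\bx},l]\ge1$, because $l$ depends only on the first symbol.

Every sequence in $[x^n]$ has an encoding that begins with $y^{\zeta_n}=f(x_1)\cdots f(x_n)$. Hence $\eta([y^{\zeta_n}])\ge\mu([x^n])$, that is,
\begin{equation*}
\frac1{\zeta_n}\log\frac1{\eta([y^{\zeta_n}])}\ \le\ \frac n{\zeta_n}\cdot\frac1n\log\frac1{\mu([x^n])} .
\end{equation*}
By~\eqref{eq:prefix}, this is an equality when $f$ is prefix-free. Letting $n\to\infty$ gives~\eqref{eq:aep} and its equality case. \hfill$\square$

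\subsection{Proof of Corollary 2.1}

By Proposition~\ref{prop:smb}, $\overline H(\eta)$ exists and equals $\int h(\eta,\by)\,d\eta(\by)=\int h(\eta,F(\bx))\,d\mu(\bx)$. Now integrate~\eqref{eq:aep}. \hfill$\square$

\subsection{Proof of Corollary 2.2}

The measure $\eta$ is ergodic by Theorem~1-B. As $\mu$ is stationary and ergodic, each of the countably many cylinders $A$ has limiting frequency $\mu(A)$ a.s.\ $[\mu]$. Hence $\overline\mu_{\bx}=\mu$ a.s.\ $[\mu]$, and the right side of~\eqref{eq:aep} is almost surely the constant $\overline H(\mu)/\mathbb{E}[\mu,l]$. The claim follows from Theorem~2, since $\eta=\mu F^{-1}$. \hfill$\square$

\end{document}
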